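# A short proof of the Carleman estimate for parabolic equations with interior degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Carleman estimate of Fragnelli and Mugnai for $\partial_t+\partial_x(a\,\partial_x)$, where $a$ degenerates at an interior point. No Hardy–Poincaré inequality is needed: a single integration by parts takes its place. The proof also removes a monotonicity hypothesis on $a$, gives explicit constants, and controls a zero-order term that does not vanish at the degeneracy.

## 1. The theorem

Fix $T>0$ and $x_0\in(0,1)$, and write
$$y=x-x_0,\qquad I=[0,1]\setminus\{x_0\},\qquad Q=(0,T)\times(0,1).$$
All functions are real-valued. Unmarked integrals $\int$ and $\iint$ are over $(0,1)$ and $Q$, and AC means absolutely continuous.

Let $a$ be positive and locally AC on $I$, with
$$y\,a'\le K a\quad\text{a.e.}\tag{1}$$
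As in [FM13], we allow two cases:

- **(WD)** $0<K<1$;
- **(SD)** $1\le K<2$, $a$ is Lipschitz on $[0,1]$, and $a(x_0)=0$.

The space $H^1_a$ consists of the functions $u\in L^2(0,1)$ that are locally AC on $I$ and satisfy $\sqrt a\,u'\in L^2$ and $u(0)=u(1)=0$. In case (WD), $u$ is also required to be AC on $[0,1]$. With the natural norms, set
$$H^2_a=\{u\in H^1_a:\ au'\in H^1(0,1)\},\qquad \mathcal V=L^2(0,T;H^2_a)\cap H^1(0,T;H^1_a).$$

Put
$$\delta=2-K,\qquad \rho=\frac{y^2}{a},\qquad b(x)=\int_{x_0}^x\frac{\xi-x_0}{a(\xi)}\,d\xi .$$
The weight is that of [FM13]. For any $c_1>0$ and $c_2>\max\{\rho(0),\rho(1)\}/\delta$, let
$$\Theta(t)=[t(T-t)]^{-4},\qquad \varphi(t,x)=c_1\Theta(t)\,(b(x)-c_2).$$
Finally, let
$$s_0=\frac1{\delta c_1}\,\sup_{(0,T)}\frac{4|\Theta'|+c_2|\Theta''|}{\Theta^2}.$$
This is finite because $|\Theta'|\le C\Theta^{5/4}$, $|\Theta''|\le C\Theta^{3/2}$ and $\inf\Theta>0$.

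**Theorem.** *Let $s\ge s_0$ and $\lambda=sc_1\Theta$. If $v\in\mathcal V$ and $h=v_t+(av_x)_x$, then*
$$
\delta\iint\big(\lambda av_x^2+\lambda^3\rho v^2+\lambda^2v^2\big)e^{2s\varphi}
\le 2\iint h^2e^{2s\varphi}+8\int_0^T\lambda\big[y\,av_x^2e^{2s\varphi}\big]_{x=0}^{x=1}dt. \tag{2}
$$

Dropping the term $\lambda^2v^2$ and taking $C=8\delta^{-1}\max\{c_1^{-1},c_1^{-3}\}$ gives
$$
\iint\Big(s\Theta av_x^2+s^3\Theta^3\frac{(x-x_0)^2}{a}v^2\Big)e^{2s\varphi}
\le C\Big(\iint h^2e^{2s\varphi}+sc_1\int_0^T\big[a\Theta e^{2s\varphi}(x-x_0)v_x^2\big]_{x=0}^{x=1}dt\Big).
$$
This is the main theorem of Fragnelli and Mugnai [FM13, Theorem 3.1], with the same weight, solution class and boundary term. They assume in addition that $a\in C^1(I)$ and that

> **(M)** for some $\vartheta\in(0,K]$, the function $a/|y|^\vartheta$ is nondecreasing in $|y|$ on each side of $x_0$.

## 2. Earlier proofs and what is new

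For degeneracy at an endpoint, estimates of this type are due to Cannarsa, Martinez and Vancostenoble [CMV] for $a=x^\alpha$, and to Alabau-Boussouira, Cannarsa and Fragnelli [ACF] for general $a$. The interior case was proved in [FM13]. It was extended to nonsmooth coefficients in [FM16] and to singular potentials in [FM17]; see also the corrigendum [FM21]. In [FM17], (M) is required only for $K>4/3$, with further conditions for $K>3/2$.

The central difficulty is the following. After the substitution $w=e^{s\varphi}v$, the positive terms control $\lambda E$, where
$$E(t)=\int\big(aw_x^2+\lambda^2\rho w^2\big).$$
But there is an error of size $|\lambda''|\int w^2$, and $\rho$ vanishes at $x_0$.

The proofs for general $a$ that I know absorb this error with a weighted Hardy–Poincaré inequality. In [FM13] such an inequality is proved, applied to the auxiliary weight $(ay^4)^{1/3}$, and combined with an interpolation with exponents $4/3$ and $4$. This is where (M) is used. For endpoint degeneracy, [DLV] applies the Hardy–Poincaré inequality directly when $K\ne1$, and uses the auxiliary weight when $K=1$.

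The present proof makes two simplifications.

1. **The Hardy–Poincaré argument is removed.** The identity $\int(yw^2)_x=0$ gives at once
$$\lambda\int w^2\le E.$$
The constant is $1$ for every $a$, and the factor $\lambda$ suffices to absorb the error. No auxiliary weight, interpolation or hypothesis (M) is needed, and $K=1$ is not exceptional.

2. **The spatial commutator comes from one pointwise inequality for a flux.** The flux contains the factor $y$, so it contributes nothing at $x_0$. Only the one-sided bound (1) on $a'$ is used there. Together with Green's formula, this replaces the domain characterizations and the twelve-term expansion in [FM13, Propositions 2.1–2.2, Lemmas 3.1 and 3.3].

The tools themselves are classical. We keep the usual conjugation and the splitting into symmetric and skew-symmetric parts [FI]. The flux is of Rellich type. The argument in item 1 is the standard proof of Heisenberg's inequality [W], and the same integration by parts gives degenerate Poincaré inequalities in [ACL] and [YGSZ, Lemma 2.2]. Discarding traces because $1/|y|$ is not integrable is also a familiar device, and Green's formula below appears in [FGGR]. Everything we use is proved here.

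## 3. Preliminaries

**The weight.** Let $\kappa=2-ya'/a$. By (1) and differentiation,
$$\kappa\ge\delta,\qquad \rho'=\kappa\,\frac ya .\tag{3}$$
Thus $\rho$ increases with $|y|$ on each side of $x_0$, and $\delta|y|/a\le|\rho'|$. Integrating outward from $x_0$, we see that $y/a\in L^1$ and
$$0\le\delta b\le\rho\le\max\{\rho(0),\rho(1)\}<\delta c_2 .\tag{4}$$
In particular $y/\sqrt a$ is bounded, so $yu'\in L^2$ for every $u\in H^1_a$.

**Lemma (integration across $x_0$).** *Let $F$ be locally AC on $I$, with $|F|^r/|y|\in L^1$ for some $r>0$.*

*(i) If $F'\ge g$ a.e. and $g\in L^1$, then $\int g\le F(1)-F(0)$.*

*(ii) If $F'\in L^1$, then $F$, extended by $F(x_0)=0$, is AC on $[0,1]$.*

*Proof.* Since $1/\varepsilon$ is not integrable at $0$, there are $\varepsilon_n\downarrow0$ with $|F(x_0-\varepsilon_n)|^r+|F(x_0+\varepsilon_n)|^r\to0$. For (i), integrate over $\{|y|>\varepsilon_n\}$ and let $n\to\infty$. In (ii), both one-sided limits of $F$ at $x_0$ exist, so both are $0$. ∎

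**Green's formula.** If $u\in H^2_a$, $z\in H^1_a$ and $p=au'$, then
$$\int(p'z+au'z')=\int(pz)'=0.\tag{5}$$
It suffices to check that $pz$ is AC on $[0,1]$. In case (WD), both factors are. In case (SD), $a\le C|y|$ and $p^2/a\in L^1$, which forces $p(x_0)=0$. Then $p^2\le|y|\int p'^2$ by Cauchy–Schwarz, so part (ii) of the Lemma applies to $pz$ with $r=2$.

## 4. Proof of the theorem

Let $w=e^{s\varphi}v$ and $p=aw_x$, and let $E$ be as in Section 2. Note that $s\varphi=\lambda(b-c_2)$ and $sa\varphi_x=\lambda y$.

We first check that $w\in\mathcal V$. By (4), the product of $e^{s\varphi}$ with any polynomial in $\lambda,\lambda',\lambda''$ tends uniformly to $0$ as $t\to0$ or $t\to T$. Also $b$ is AC and $\sqrt a\,b'$ is bounded. The product rule therefore gives $w\in H^1(0,T;H^1_a)$. For a.e. $t$, part (ii) of the Lemma gives $yv\in H^1(0,1)$. Hence $p=e^{s\varphi}(av_x+\lambda yv)$ is AC in $x$, and
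$$p_x=\lambda yw_x+e^{s\varphi}(av_x+\lambda yv)_x\in L^2(Q).$$
So $w\in\mathcal V$. The same decay of $e^{s\varphi}$ makes the time integrals below converge and removes all boundary terms at $t=0,T$.

Substituting $v=e^{-s\varphi}w$ in the equation gives
$$e^{s\varphi}h=S+(w_t-\lambda D),$$
where
$$S=p_x+Vw,\qquad V=\lambda^2\rho+\lambda'(c_2-b),\qquad D=2yw_x+w .$$
Since $4\alpha\beta\le(\alpha+\beta)^2$,
$$\iint Sw_t-\iint\lambda SD\le\frac14\iint h^2e^{2s\varphi}.\tag{6}$$

**Step 1: the product $wD$.** We have $wD=(yw^2)_x$, and this has integral $0$ by part (ii) of the Lemma with $r=1$. Hence
$$\lambda\int w^2=-2\int\big(\sqrt a\,w_x\big)\Big(\frac{\lambda y}{\sqrt a}\,w\Big)\le E.\tag{7}$$

**Step 2: the product $Sw_t$.** By (5) with $z=w_t$, followed by integration in $t$,
$$\iint Sw_t=\frac12\iint\big(V(w^2)_t-(aw_x^2)_t\big)
=-\iint\Big(\lambda\lambda'\rho+\frac12\lambda''(c_2-b)\Big)w^2.\tag{8}$$

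**Step 3: the product $SD$.** For a.e. fixed $t$, consider the flux
$$F=y\,(aw_x^2+Vw^2)=\frac ya\,p^2+V\,yw^2 .$$
It is locally AC on $I$, and $F/y\in L^1$. We have $(y/a)'=(\kappa-1)/a$, and (3) gives $yV_x=(\kappa\lambda^2-\lambda')\rho$. Therefore
$$
\begin{aligned}
\Big(\frac ya\,p^2\Big)_x&=2yw_xp_x+(\kappa-1)aw_x^2=p_xD-(pw)_x+\kappa aw_x^2,\\
(V\,yw^2)_x&=VwD+(\kappa\lambda^2-\lambda')\rho w^2 .
\end{aligned}
$$
Adding these and using $\kappa\ge\delta$, we obtain
$$F_x\ge SD-(pw)_x+\delta\,(aw_x^2+\lambda^2\rho w^2)-\lambda'\rho w^2 .$$
The right side is integrable, and $\int(pw)_x=0$ by (5). Since $w=0$ at $x=0,1$, part (i) of the Lemma yields
$$\delta E\le-\int SD+\lambda'\int\rho w^2+\big[y\,aw_x^2\big]_{x=0}^{x=1}.\tag{9}$$

**Step 4: absorption.** Multiply (9) by $\lambda$, integrate in $t$, and use (6) and (8). This gives
$$
\delta\int_0^T\lambda E\,dt\le\frac14\iint h^2e^{2s\varphi}+\mathcal B+\iint\Big(2\lambda\lambda'\rho+\frac12\lambda''(c_2-b)\Big)w^2 ,
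$$
where $\mathcal B=\int_0^T\lambda\,[y\,aw_x^2]_{x=0}^{x=1}\,dt$. At $x=0,1$ we have $w_x=e^{s\varphi}v_x$, so $\mathcal B$ is the boundary integral in (2).

Now $\lambda^2\int\rho w^2\le E$ by definition, $\lambda\int w^2\le E$ by (7), and $0<c_2-b\le c_2$ by (4). Thus, for $s\ge s_0$,
$$
\int\Big(2\lambda\lambda'\rho+\frac12\lambda''(c_2-b)\Big)w^2
\le\frac{4|\lambda'|+c_2|\lambda''|}{2\lambda}\,E\le\frac\delta2\,\lambda E .
$$
Consequently
$$\delta\int_0^T\lambda E\,dt\le\frac12\iint h^2e^{2s\varphi}+2\mathcal B.\tag{10}$$

Finally, $e^{2s\varphi}av_x^2=a(w_x-\lambda yw/a)^2\le2(aw_x^2+\lambda^2\rho w^2)$. With (7), this gives
$$\int\big(\lambda av_x^2+\lambda^3\rho v^2+\lambda^2v^2\big)e^{2s\varphi}\le2\lambda E+\lambda E+\lambda E=4\lambda E .$$
Integrating in $t$ and applying (10) proves (2). ∎

## 5. Two immediate extensions

**Bounded potentials.** Suppose $v_t+(av_x)_x-cv=h$ with $c\in L^\infty(Q)$. Apply (2) with source $h+cv$, and use $2(h+cv)^2\le4h^2+4\|c\|_\infty^2v^2$. The term $\lambda^2v^2$ absorbs the last summand as soon as $\delta\min\lambda^2\ge8\|c\|_\infty^2$. Then (2) holds with the constants $8$ and $16$ in place of $2$ and $8$. This recovers [FM13, Corollary 5.1], again without (M).

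**Other time weights.** The proof used only the decay of $e^{s\varphi}$ at $t=0,T$ and the finiteness of $s_0$. It therefore applies unchanged to $\Theta=[t(T-t)]^{-k}$ for every $k\ge2$.
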